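\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{observ}[thr]{Observation}
\newtheorem{cor}[thr]{Corollary}
\numberwithin{equation}{section}

\def\K{{\mathrm K}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\E{{\mathbf E}\,}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Real and rational ranks of sign patterns]{An exponential gap between the real and \\ rational ranks of sign patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct $n$-by-$n$ sign patterns whose minimum rank is $O((\log n)^{5/6})$ over the reals and $\exp(\Omega((\log n)^{1/6}))$ over the rationals. Thus the property of having polylogarithmic minimum rank depends on the ground field. The lower bound uses only the positions of zeros and holds over every finitely generated field of characteristic zero, so it applies also to the Kapranov rank of Boolean matrices and to the minimum rank of graphs. As a consequence, nondeterministic quantum communication with any fixed finite set of gates can be exponentially more expensive than with arbitrary gates.
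\end{abstract}

\maketitle

\section{Introduction}

A real matrix can be replaced by a rational one with the same signs of entries, but its rank may have to grow. Earlier work, including~\cite{Arav,Berman,KR,Shitov}, gives conditions under which no growth is needed and examples in which some is. This paper concerns the amount of growth for matrices of a given size. We show that a real $n$-by-$n$ matrix of rank below $\log n$ may have no rational counterpart of rank bounded by any power of $\log n$. The examples come from vanishing sums of roots of unity.

\section{Preliminaries}

A \textit{sign pattern} is a matrix $S$ with entries in $\{+,-,0\}$. For a subfield $\F$ of $\R$, its \textit{minimum rank} $\mr_\F(S)$ is the least rank of a matrix over $\F$ whose entries have the signs prescribed by $S$. For a zero-one matrix $B$ and any field $\F$, the \textit{Kapranov rank} $\K_\F(B)$ is the least rank of a matrix over $\F$ whose zeros are exactly those of $B$, see~\cite{DSS,Shitov}. It is also known as the support rank or the nondeterministic rank. We write $\avg$ for an average over a finite set. The constants implied by $O$, $\Omega$ and $\Theta$ are absolute unless we say otherwise.

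Arav et al.~\cite{Arav} conjectured that $\mr_\Q=\mr_\R$. This was disproved by Kopparty and Rao~\cite{KR} and by Berman et al.~\cite{Berman}, who used matroids representable over $\R$ but not over $\Q$; see~\cite{DG} for a recent treatment. Jing et al.~\cite{Jing} found a $9$-by-$9$ pattern with minimum ranks $3$ and $4$. Shitov~\cite{Shitov}, proving a conjecture of Li et al.~\cite{Li}, showed that the two ranks agree if $\mr_\R$ is within two of the term rank, and that two cannot be replaced by three. The matroid method relies on the rigidity of realizations of the smallest possible rank. The examples just mentioned, and their direct sums, separate the two ranks by a bounded factor.

In communication complexity, an $n$-by-$n$ matrix describes a problem with inputs of length $\log n$, and a rank counts as small if it is polynomial or quasipolynomial in that length. It is therefore natural to ask whether $\mr_\Q(S)$ is bounded by a polynomial, or at least by a quasipolynomial, in $\mr_\R(S)$ and $\log n$. Our result is that it is not.

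\begin{thr}\label{main}
For every sufficiently large $n$, there is an $n$-by-$n$ sign pattern $S$ with
$$\mr_\R(S)=O\big((\log n)^{5/6}\big)\qquad\text{and}\qquad \mr_\Q(S)\geqslant\exp\big(\Omega((\log n)^{1/6})\big).$$
Moreover, let $B$ be the zero-one matrix with the same zeros as $S$. For every finitely generated field $\F$ of characteristic zero, the same lower bound holds for $\K_\F(B)$, up to a positive factor depending only on $\F$.
\end{thr}

In Section~3 we show that a low-dimensional approximate representation of a large cyclic group is nearly trivial on its subgroup of order six. In Section~4 we extract such an approximate representation from any matrix of small rank with the prescribed zeros, and we deduce Theorem~\ref{main}. Section~5 gives applications and an upper bound for our examples.

\section{Approximate representations}

In this section and the next, vector spaces are finite-dimensional over a field $\F$ of characteristic zero. For subspaces $A,B$ of the same space, put
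$$\dist(A,B)=\dim(A+B)-\dim(A\cap B).$$
A function $f$ on subspaces is \textit{submodular} if $f(A+B)+f(A\cap B)\leqslant f(A)+f(B)$.

\begin{observ}\label{obsdist}
The function $\dist$ is a metric, and it bounds the difference of dimensions. It does not increase when one takes images or preimages under a linear map, or sums or intersections with a fixed subspace. It is submodular in each argument, and $\dist(\varphi A,\psi A)\leqslant2\rk(\varphi-\psi)$ for linear maps $\varphi,\psi$.
\end{observ}

\begin{proof}
The distance is the least number of steps from $A$ to $B$, where a step passes from a subspace to a hyperplane in it or back. Each listed operation turns a step into at most one step. Submodularity follows from the formula $\dist(A,B)=2\dim(A+B)-\dim A-\dim B$. Finally, $\varphi$ and $\psi$ agree on a subspace of $A$ of codimension at most $\rk(\varphi-\psi)$.
\end{proof}

We use these facts without further mention. Let $H$ be a finite group. The \textit{defect} of a map $\sigma\colon H\to\GL(V)$ is the maximum of $\rk(\sigma(ab)-\sigma(a)\sigma(b))$ over $a,b\in H$. The \textit{displacement} of a subspace $A\subset V$ is the maximum of $\dist(\sigma(a)A,A)$ over $a\in H$.

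For defect zero, the next lemma is a known fact on almost invariant subspaces; see~\cite{KP} and, for linear bounds,~\cite{PR}. We prove it by the minimization argument familiar from Harder--Narasimhan filtrations.

\begin{lem}\label{lemcenter}
Let $\sigma$ have defect at most $r$, and let $A$ have displacement at most $\delta$. For every positive integer $J$, there is a subspace within distance $4\delta$ of $A$ whose displacement is at most $16\delta/J+4Jr$. In particular, if $r=0$, there is an invariant subspace within distance $4\delta$ of $A$.
\end{lem}

\begin{proof}
For $j=0,\ldots,J$, let $Z_j$ minimize the submodular function
$$f_j(Z)=\avg_{h\in H}\dist(Z,\sigma(h)A)+\left(\frac jJ-\frac12\right)\dim Z.$$
The inequality $f_j(Z_j)\leqslant f_j(A)$ gives $\dist(Z_j,A)\leqslant2\delta+\dist(Z_j,A)/2$, so $\dist(Z_j,A)\leqslant4\delta$. Hence we can fix $j<J$ with $\dim Z_j-\dim Z_{j+1}\leqslant8\delta/J$.

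Suppose that $f_j(Z)\leqslant f_j(Z_j)+e$. By minimality and submodularity,
\begin{align*}
f_j(Z_j)+f_{j+1}(Z_{j+1})&\leqslant f_j(Z+Z_{j+1})+f_{j+1}(Z\cap Z_{j+1})\\
&\leqslant f_j(Z)+f_{j+1}(Z_{j+1})-\tfrac1J\dim\big(Z_{j+1}/(Z\cap Z_{j+1})\big).
\end{align*}
Thus $Z\cap Z_{j+1}$ has codimension at most $Je$ in $Z_{j+1}$. Taking $Z=Z_j$, we get $Z_{j+1}\subset Z_j$. For $Z=\sigma(a)Z_j$ we may take $e=2r$, because $\sigma(ah)A$ is within $2r$ of $\sigma(a)\sigma(h)A$. So $\sigma(a)Z_j\cap Z_j$ has codimension at most $8\delta/J+2Jr$ in $Z_j$, and $Z_j$ is the required subspace. If $r=0$, take $J>16\delta$.
\end{proof}

From now on, $N=6^k$ and $\Gamma$ is the group of complex $N$th roots of unity. Let $\cyc_k(\F)$ be the smaller of the degrees over $\F$ of primitive roots of unity of orders $2^k$ and $3^k$. Note that $\cyc_k(\F)\leqslant\cyc_k(\Q)=2^{k-1}$.

\begin{observ}\label{obscyc}
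In a representation of $\Gamma$ over $\F$ of dimension less than $\cyc_k(\F)$, every element $\zeta$ with $\zeta^6=1$ acts trivially.
\end{observ}

\begin{proof}
A generator of $\Gamma$ acts semisimply, and its eigenvalues have degree less than $\cyc_k(\F)$. Their orders are therefore divisible by neither $2^k$ nor $3^k$, so they divide $N/6$.
\end{proof}

We need an approximate form of this observation. It is in the spirit of the stability theorems of Kazhdan~\cite{Kazhdan} and of Gowers and Hatami~\cite{GH}, with errors measured by rank.

\begin{lem}\label{lemrep}
Let $2^{15}m<\cyc_k(\F)$, let $\rho\colon\Gamma\to\GL_m(\F)$ be any map, and put $\bar r=\avg_{a,b}\rk(\rho(ab)-\rho(a)\rho(b))$. If $\zeta^6=1$, then
$$\avg_{a\in\Gamma}\rk(\rho(\zeta a)-\rho(a))=O(k\bar r).$$
\end{lem}

\begin{proof}
1. We first make the errors uniform by self-correction, as in~\cite{BLR}. Put $\rho_h(a)=\rho(ah)\rho(h)^{-1}$. Comparing $\rho(ah')$ with $\rho(ah)\rho(h^{-1}h')$, and $\rho(h')$ with $\rho(h)\rho(h^{-1}h')$, we find that $\avg_{h,h'}\rk(\rho_h(a)-\rho_{h'}(a))\leqslant2\bar r$ for every $a$. So there is an invertible matrix $\sigma(a)$ with $\avg_h\rk(\sigma(a)-\rho_h(a))\leqslant2\bar r$. Since $\rho_h(ab)=\rho_{bh}(a)\rho_h(b)$, the defect $r$ of $\sigma$ is at most $6\bar r$; also $r\leqslant m$. It suffices to prove that $\rk(\sigma(\zeta)-1)=O(kr)$.

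2. Put $V=\F^m$. A \textit{model} for a subgroup $H\subset\Gamma$ consists of a genuine representation $\pi$ of $H$ on a space $W$ and a subspace $\Delta\subset W\oplus V$. Its displacement is taken with respect to the map $\pi\oplus\sigma$ on $H$. Let $V_0(\Delta)=\Delta\cap V$, let $V_1(\Delta)$ be the projection of $\Delta$ to $V$, and call $\dim V_1(\Delta)-\dim V_0(\Delta)$ the \textit{size} of the model.

For $g\in\Gamma$, put $\Delta^g=(1\oplus\sigma(g))\Delta$. As $\Gamma$ is abelian, this operation increases the displacement by at most $4r$. The \textit{join} and the \textit{meet} of $\Delta_1,\ldots,\Delta_p$ are
\begin{gather*}
\{(w_1,\ldots,w_p,v_1+\cdots+v_p):(w_i,v_i)\in\Delta_i\text{ for all }i\},\\
\{(w_1,\ldots,w_p,v):(w_i,v)\in\Delta_i\text{ for all }i\}.
\end{gather*}
They are an image and a preimage of $\Delta_1\oplus\cdots\oplus\Delta_p$. So changing the arguments changes them by at most the sum of the distances, and their displacements are at most the sum of the displacements. For $e=0,1$, the space $V_e$ of the join is the sum of the spaces $V_e(\Delta_i)$, and that of the meet is their intersection.

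3. Put $\delta=4000r$. We claim that $\Gamma$ has a model of displacement at most $\delta$ and size $m-O(kr)$. For the trivial subgroup, the diagonal in $V\oplus V$ has size $m$ and displacement at most $2r$. We can reach $\Gamma$ by $2k$ extensions of index $p\in\{2,3\}$, so it is enough to handle one extension $H\subset H'=\langle H,g\rangle$ with a loss of $O(r)$ in size.

Let $\Theta\subset W\oplus V$ be any model for $H$. The join and the meet of the subspaces $\Theta^{g^i}$, $0\leqslant i<p$, lie in $W^p\oplus V$. We regard them as models for $H'$ by giving $W^p$ the induced representation. If $h'\in H'$ and $h'g^i=g^jh$ with $h\in H$, then $h'$ maps the $i$th copy of $W$ to the $j$th by $\pi(h)$, and $\sigma(h')\sigma(g^i)$ differs from $\sigma(g^j)\sigma(h)$ by rank at most $2r$. Hence, if $\Theta$ has displacement $\delta'$, both new models have displacement at most $p(\delta'+4r)$.

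Now let $\Delta$ be a model for $H$ of displacement at most $\delta$. Fix $e\in\{0,1\}$ and put $A_i=\sigma(g^i)V_e(\Delta)$. Taking $\Theta=\Delta$, we obtain two models for $H'$ whose spaces $V_e$ are $\sum A_i$ and $\bigcap A_i$. If $p=2$, the average of their sizes is the size of $\Delta$.

If $p=3$, we form two more models for $H'$. One uses the join construction with $\Theta$ the meet of $\Delta$ and $\Delta^g$, and the other uses the meet construction with $\Theta$ their join. Since $g^3\in H$, their spaces $V_e$ are within $O(r)$ of
$$A^-=\sum_{i<j}(A_i\cap A_j)\qquad\text{and}\qquad A^+=\bigcap_{i<j}(A_i+A_j).$$
The three summands of $A^-$ are independent modulo $\bigcap A_i$, so
$$\dim A^-=\sum_{i<j}\dim(A_i\cap A_j)-2\dim\textstyle\bigcap A_i.$$
Adding the dual formula for $A^+$, we get
$$\textstyle 2\dim\sum A_i+2\dim\bigcap A_i+\dim A^-+\dim A^+=6\dim V_e(\Delta).$$
So the average of the four sizes with weights $2,2,1,1$ is within $O(r)$ of the size of $\Delta$.

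In either case, some model for $H'$ loses only $O(r)$ in size and has displacement at most $3(2\delta+8r)\leqslant7\delta$. Lemma~\ref{lemcenter} with $J=200$ moves it by $O(r)$ and reduces its displacement to at most $112\delta/200+800r\leqslant\delta$. This proves the claim.

4. Let $\Delta\subset W\oplus V$ be the resulting model for $\Gamma$. Let $W_0=\Delta\cap W$, and let $W_1$ be the projection of $\Delta$ to $W$. Both have displacement at most $\delta$ under $\pi$, and $W_1/W_0$ is isomorphic to $V_1(\Delta)/V_0(\Delta)$. Lemma~\ref{lemcenter} gives invariant subspaces $W_0',W_1'$ within distance $4\delta$ of $W_0,W_1$. The representation $(W_0'+W_1')/W_0'$ has dimension at most $m+8\delta\leqslant2^{15}m$, so $(\pi(\zeta)-1)W_1'\subset W_0'$ by Observation~\ref{obscyc}.

It follows that the pairs $(w,v)\in\Delta$ satisfying both
$$(\pi(\zeta)-1)w\in W_0\qquad\text{and}\qquad(\pi(\zeta)w,\sigma(\zeta)v)\in\Delta$$
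form a subspace of codimension $O(r)$ in $\Delta$. For these pairs, $(\sigma(\zeta)-1)v\in V_0(\Delta)$. Therefore
$$\rk(\sigma(\zeta)-1)\leqslant m-\dim V_1(\Delta)+\dim V_0(\Delta)+O(r)=O(kr),$$
as required.
\end{proof}

\section{Proof of the result}

We begin with a lemma on random subspaces. It says that the intersection of many independent subspaces almost always lies in a fixed space, most of which is covered by a typical one of them.

\begin{lem}\label{lemindep}
Let $K_1,\ldots,K_s$ be independent random subspaces of a space of dimension at most $D$, each taking finitely many values, and let $0<\varepsilon<1$. Then there is a fixed subspace $W$ such that
$$\avg_j\E\dim(W\cap K_j)\geqslant(1-\varepsilon)\dim W,\qquad
\Pr\Big(\bigcap_jK_j\not\subset W\Big)\leqslant De^{-\varepsilon^2s/4}.$$
\end{lem}

\begin{proof}
Choose $W$ to maximize $\avg_j\E\dim(W\cap K_j)-(1-\varepsilon)\dim W$. Comparison with the zero space gives the first inequality. For a fixed $Z\supset W$, put $Z_j=W+(Z\cap K_j)$. Comparison with $Z$ gives
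$$\avg_j\E\dim(Z_j/W)\leqslant(1-\varepsilon)\dim(Z/W).$$
Hence at least $\varepsilon s/2$ indices $j$ satisfy $\E\dim(Z_j/W)\leqslant(1-\varepsilon/2)\dim(Z/W)$.

Start with $Z$ equal to the whole space, and repeat the following $\lceil\varepsilon s/2\rceil$ times: choose such an index $j$ not used before, reveal $K_j$, and replace $Z$ by $Z_j$. The final space $Z$ contains $\bigcap_jK_j$, and independence gives $\E\dim(Z/W)\leqslant De^{-\varepsilon^2s/4}$.
\end{proof}

Let us describe the examples. Fix a sufficiently large absolute integer constant $\kappa\geqslant40$, assume that $k$ is large compared with $\kappa$, and put
$$\varepsilon=\frac1{\kappa k},\qquad s=\kappa^4k^5,\qquad q=k+5,\qquad L=q+6s.$$
Write $\Gamma_0=\Gamma\cup\{0\}$. Let $A$ be the complex matrix with entries
$$A_{xy}=x_1y_1+\cdots+x_Ly_L,\qquad x\in\Gamma^L,\quad y\in\Gamma_0^L,$$
and let $B_k$ be the zero-one matrix with the same zeros. We are going to show that $\K_\F(B_k)\geqslant2^{-15}\cyc_k(\F)$. Until this is done, we assume that $M$ is a matrix over $\F$ with the zeros of $B_k$ and with rank
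\begin{equation}\label{eqD}
D<2^{-15}\cyc_k(\F)<2^k.
\end{equation}
In this argument, the implied constants do not depend on $\kappa$.

The idea is to split most coordinates into small groups, each contributing zero to $A_{xy}$. There are so many groups that a further constraint on one of them hardly affects the rank of the corresponding part of $M$. This will allow us to move a coordinate to another position while multiplying it by an element of $\Gamma$, and these moves will form an approximate representation.

Let $g$ be a uniformly random $L$-by-$L$ monomial matrix with nonzero entries in $\Gamma$, and let $\bar g$ be its complex conjugate. The map $(x,y)\mapsto(gx,\bar gy)$ preserves $A$. Using a fixed rank factorization of $M$, write $M_{gx,\bar gy}=u_x\cdot v_y$ with $u_x,v_y\in\F^D$. Then $u_x\cdot v_y=0$ exactly when $A_{xy}=0$. For any fixed monomial matrix $h$ of the same kind, the families $(u_x,v_y)$ and $(u_{hx},v_{\bar hy})$ have the same distribution. We refer to this fact as \textit{symmetry}.

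We need to discard atypical rows and columns. For a finite measure $\mu$ on $\Gamma^L$ and $\theta>0$, let $\core_\theta(\mu)$ be the intersection of all subspaces $Z\subset\F^D$ with $\mu\{x:u_x\notin Z\}\leqslant\theta$. Cores of measures on the columns are defined in the same way, using the vectors $v_y$.

\begin{observ}\label{obscore}
The set of $x$ with $u_x\notin\core_\theta(\mu)$ has measure at most $D\theta$. If $\mu/\theta\leqslant\mu'/\theta'$, then $\core_\theta(\mu)\subset\core_{\theta'}(\mu')$. The core lies in the span of the vectors $u_x$ with $x$ in the support of $\mu$.
\end{observ}

\begin{proof}
An intersection of subspaces of $\F^D$ is an intersection of at most $D$ of them. The other claims follow from the definition.
\end{proof}

Let $\omega$ be a primitive cube root of unity. A \textit{cell} is a set $P$ of one, two or three coordinates, together with vectors $a\in\Gamma^P$ and $b\in\Gamma_0^P$, such that the list $(a_tb_t)_{t\in P}$ is, up to order,
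$$(0),\qquad(1,-1),\qquad\text{or}\qquad(1,\omega,\omega^2).$$
The \textit{row measure} of the cell is the law of $\alpha a$, where $\alpha$ is uniform in $\Gamma$. Its \textit{column measure} is the law of $\beta b$, where $\beta$ is zero with probability $1/2$ and is otherwise uniform in $\Gamma$. On the supports of these measures, the cell contributes zero to $A_{xy}$. Any two cells of the same size differ by a monomial change of coordinates.

We split the last $6s$ coordinates, once and for all, into $s$ cells of each size. For $X\subset\Gamma^q$, let $\mu_X$ be the product of the counting measure on $X$ and the row measures of these $3s$ cells. For $Y\subset\Gamma_0^q$, define $\nu_Y$ similarly with the column measures. Put $\Lambda=N^2$ and, for every integer $i\geqslant1$,
$$U_i(X)=\core_{\Lambda^{-i}}(\mu_X),\qquad V_i(Y)=\core_{\Lambda^{-i}}(\nu_Y).$$
These spaces increase with $i$, $X$ and $Y$. Let $f_i(X,Y)$ be the rank of the dot product on $U_i(X)\times V_i(Y)$.

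We choose the index $i$ at random, independently of $g$, giving it probability $\varepsilon(1-\varepsilon)^{i-1}$. From now on, $\mathbf E$ denotes expectation over $g$ and $i$. Any nonnegative quantities $h_i$ depending on $g$ satisfy
\begin{equation}\label{eqshift}
\E h_i\geqslant(1-\varepsilon)\,\E h_{i+1}.
\end{equation}

Suppose that $(P,a,b)$ is a cell within the first $q$ coordinates, and that $X=X'\times\Gamma a$ and $Y=Y'\times\Gamma_0b$, where $X'$ and $Y'$ are sets of vectors on the other $q-|P|$ coordinates. Let $t$ be one of those other coordinates, and let $\lambda\in\Gamma$. A \textit{cut} of $(X,Y)$ along this cell is a pair $(X^*,Y^*)$ obtained by imposing one of the following conditions:
\begin{enumerate}
\item[(a)] $x_P=\lambda x_ta$;
\item[(b)] $y_P=0$;
\item[(c)] $y_P=\lambda y_tb$, provided that $y_t\neq0$ throughout $Y$.
\end{enumerate}
Here $x_P$ and $y_P$ denote restrictions to $P$.

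\begin{lem}\label{lemcut}
Every cut satisfies $\E f_i(X^*,Y^*)\geqslant(1-4\varepsilon)\,\E f_i(X,Y)-\varepsilon$.
\end{lem}

\begin{proof}
1. Obtain $\mu$ and $\nu$ from $\mu_X$ and $\nu_Y$ by replacing the counting measures on $\Gamma a$ and $\Gamma_0b$ with the row and column measures of $P$. These measures involve $s+1$ cells $(P_j,a_j,b_j)$ of size $|P|$, where $0\leqslant j\leqslant s$ and $P_0=P$. We have $\mu_X/\Lambda\leqslant\mu\leqslant\mu_X$ and $\nu_Y/\Lambda\leqslant\nu\leqslant\nu_Y$.

Fix $g$ and an index $i\leqslant I$, where $I=2\kappa k^2$. Put $\theta=\Lambda^{-i-1}$, $U=\core_\theta(\mu)$ and $V=\core_\theta(\nu)$. Then
$$U_i(X)\subset U\subset U_{i+1}(X),\qquad V_i(Y)\subset V\subset V_{i+1}(Y).$$

2. Consider a cut of type (b) or (c). We may assume that $|P|\geqslant2$, since otherwise the cut changes nothing. For $y$ in the support of $\nu$, define labels $\ell_j(y)\in\Gamma_0$ by $y_{P_j}=\ell_jb_j$ in case (b) and by $y_{P_j}=\ell_jy_tb_j$ in case (c). The labels are independent under the normalized measure $\nu$. Call the label $0$ \textit{relevant} in case (b), and call the nonzero labels relevant in case (c). Each label is relevant with probability $1/2$.

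Let $C_{j,\ell}$ be the core, with threshold $\theta/\Lambda$, of the restriction of $\nu$ to $\{\ell_j=\ell\}$. Let $K_{j,\ell}$ be its image in the dual space $U^*$. Apply Lemma~\ref{lemindep} to the independent subspaces $K_{j,\ell_j(y)}$, obtaining $W\subset U^*$. The image of $v_y$ lies in $W$ unless $v_y\notin C_{j,\ell_j(y)}$ for some $j$, or $\bigcap_jK_{j,\ell_j(y)}\not\subset W$. The $\nu$-measure of these exceptional $y$ is at most
$$(s+1)(N+1)D\theta/\Lambda+(N+1)^qDe^{-\kappa^2k^3/4}.$$
For large $k$, each term is at most $\theta/2$, because $D<2^k$, $\Lambda=36^k$, $\theta\geqslant e^{-8\kappa k^3}$ and $\kappa\geqslant40$. By the definition of a core, the image of $V$ lies in $W$. In particular, $\dim W\geqslant f_i(X,Y)$.

The average codimension of $W\cap K_{j,\ell_j(y)}$ in $W$ is at most $\varepsilon\dim W$, and conditioning on a relevant label at most doubles it. Thus
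$$\avg_{j,\ \text{relevant }\ell}\dim K_{j,\ell}\geqslant(1-2\varepsilon)f_i(X,Y).$$

Now average over $g$. Monomial changes which interchange the cells $P_j$, or multiply one of them by an element of $\Gamma$, preserve $\mu$ and $\nu$. They act transitively on the pairs $(j,\ell)$ with $\ell$ relevant, so by symmetry all terms on the left have the same average. If $\ell$ is the label defining the cut, then $C_{0,\ell}\subset V_{i+2}(Y^*)$, whence $\dim K_{0,\ell}\leqslant f_{i+2}(X^*,Y^*)$. We conclude that
\begin{equation}\label{eqcut}
\avg_gf_{i+2}(X^*,Y^*)\geqslant(1-2\varepsilon)\avg_gf_i(X,Y)\qquad(i\leqslant I).
\end{equation}

3. For a cut of type (a), define the labels by $x_{P_j}=\ell_jx_ta_j$. They are independent and uniform in $\Gamma$, and we call all of them relevant. Step~2, with rows and columns interchanged, again gives~\eqref{eqcut}.

Finally, the indices $i>I$ contribute at most $D(1-\varepsilon)^I\leqslant2^ke^{-2k}\leqslant\varepsilon$ to $\E f_i(X,Y)$. It remains to average~\eqref{eqcut} over $i$ and to apply~\eqref{eqshift} twice.
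\end{proof}

For $0\leqslant r\leqslant q$, put $Y_r=\Gamma_0^r\times\{0\}^{q-r}$ and $R(r)=\E f_i(\Gamma^q,Y_r)$. This is a nondecreasing sequence bounded by $D$, and
\begin{equation}\label{eqbase}
R(0)=0,\qquad R(1)\geqslant1.
\end{equation}
Indeed, $A$ vanishes on the product of the supports of $\mu_{\Gamma^q}$ and $\nu_{Y_0}$. Also, since $D/\Lambda<1$, Observation~\ref{obscore} provides $x$ and $y$ in the supports of $\mu_{\Gamma^q}$ and $\nu_{Y_1}$ with $y_1\neq0$, $u_x\in U_i(\Gamma^q)$ and $v_y\in V_i(Y_1)$. For these, $A_{xy}=x_1y_1\neq0$.

For the next three lemmas, fix $r\leqslant k$ and put $\eta=\varepsilon R(r+5)$. Call a nonnegative random quantity \textit{small} if its expectation is $O(\eta)$. For random subspaces, the sign $\approx$ means that their distance is small; for random linear maps, it means that the rank of their difference is small. The constants are uniform in all parameters taken from $\Gamma$. By Lemma~\ref{lemcut}, the rank lost in a cut of $(X,Y)$ is small whenever $Y\subset Y_{r+5}$.

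We rename the coordinates $r+1,\ldots,r+5$ as $1,\ldots,5$ and denote the corresponding unit vectors by $e_1,\ldots,e_5$. For a set $Y\subset\Gamma_0^q$ supported on these five coordinates, let $\langle Y\rangle_X$ be the image of $V_i(Y_r+Y)$ in $U_i(X)^*$. We omit $X$ when $X=\Gamma^q$. A relation $\langle Y\rangle_X\approx\langle Y'\rangle_X$ remains true when $X$ is replaced by a subset, because we can restrict the functionals. For $a\in\Gamma^4$ and $P\subset\{1,2,3,4\}$, put
$$X(a,P)=\{x\in\Gamma^q:x_P\in\Gamma a_P\},\qquad X(a)=X(a,\{1,2,3,4\}),$$
and write $\mathbf1=(1,1,1,1)$.

The next lemma moves a coordinate by cancelling the sum $z-z+z$ in two ways. The same regrouping underlies quantum teleportation~\cite{Tele}.

\begin{lem}\label{lemmove}
\textup{(1)} Let $j,l,p\in\{1,2,3,4\}$ be distinct, and suppose that $y_j\neq0$ and $y_l=y_p=0$ throughout $Y$. Obtain $Y'$ by replacing the term $y_je_j$ of every $y\in Y$ with $(a_j/a_l)y_je_l$. Then $\langle Y\rangle_X\approx\langle Y'\rangle_X$ for $X=X(a,\{j,l,p\})$.

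\textup{(2)} We have $\langle\Gamma e_1\rangle_{X(\mathbf1)}\approx\langle\Gamma(e_3+\omega e_4)\rangle_{X(\mathbf1)}$.
\end{lem}

\begin{proof}
(1) Obtain $Y''$ from $Y$ by replacing $y_je_j$ with
$$a_jy_j(e_j/a_j-e_p/a_p+e_l/a_l).$$
Consider the pair with row set $X(a,\{p,l\})$ and column set $Y+\Gamma_0(e_l/a_l-e_p/a_p)$. Cuts of types (b) and (c) along $\{p,l\}$ produce the column sets $Y$ and $Y''$. Each gives a subspace of small codimension in the same space, so $\langle Y\rangle_X\approx\langle Y''\rangle_X$. In the same way, the pair with row set $X(a,\{j,p\})$ and column set $Y'+\Gamma_0(e_j/a_j-e_p/a_p)$ gives $\langle Y'\rangle_X\approx\langle Y''\rangle_X$.

(2) Argue as before with $Y''=\Gamma(e_1-e_2-\omega e_3-\omega^2e_4)$. To compare it with $\Gamma e_1$, cut $\Gamma e_1+\Gamma_0(e_2+\omega e_3+\omega^2e_4)$ along $\{2,3,4\}$, with row set $X(\mathbf1,\{2,3,4\})$. To compare it with $\Gamma(e_3+\omega e_4)$, cut $\Gamma(e_3+\omega e_4)+\Gamma_0(e_1-e_2)$ along $\{1,2\}$, with row set $X(\mathbf1,\{1,2\})$.
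\end{proof}

The arithmetic of $\F$ enters in the following step.

\begin{lem}\label{lemrotate}
If $c,\zeta\in\Gamma$ and $\zeta^6=1$, then
$$\E\dist\big(\langle\Gamma(e_3+ce_4)\rangle,\langle\Gamma(e_3+\zeta ce_4)\rangle\big)=O(k\eta).$$
\end{lem}

\begin{proof}
1. For $j=1,2,3$, put
$$T_j=\langle\Gamma e_5+\Gamma e_j\rangle,\qquad T_j(c)=\langle\Gamma(e_5+ce_j)\rangle\subset T_j.$$
For $a\in\Gamma^4$, let $\psi_a$ denote restriction of functionals from $U_i(\Gamma^q)$ to $U_i(X(a))$. The kernel of $\psi_a$ on $T_j$ has small dimension. Indeed, we pass from $\Gamma^q$ to $X(a)$ by three cuts of type (a) along cells of size one, which tie the other three coordinates to $j$. By Lemma~\ref{lemmove}, we also have $\psi_aT_1\approx\psi_aT_2\approx\psi_aT_3$.

Let $m=\max_j\dim T_j$, so that $m\leqslant D$ and each $m-\dim T_j$ is small. Identify each $T_j$ with a subspace of $\F^m$, independently of $a$. There is a linear map $\varphi_a$ from $\psi_aT_1+\psi_aT_2+\psi_aT_3$ to $\F^m$ whose kernel has small dimension. Then $\varphi_a\psi_a$ is injective on a subspace $T_j^a\subset T_j$ of small codimension. Extend its restriction to $T_j^a$ to an automorphism $Q_j(a)$ of $\F^m$, and put $\tau_{jl}(a)=Q_l(a)^{-1}Q_j(a)$. We have
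\begin{equation}\label{eqcocycle}
\tau_{13}(a)=\tau_{23}(a)\tau_{12}(a).
\end{equation}
Moreover, if $w\in T_j^a$ and $w'\in T_l^a$ satisfy $\psi_aw=\psi_aw'$, then $\tau_{jl}(a)w=w'$.

2. We claim that $\tau_{jl}(a)\approx\tau_{jl}(a')$ whenever $a_l/a_j=a'_l/a'_j$. First suppose that $a$ and $a'$ are proportional on a three-element set $\{j,l,p\}$. Then $X=X(a,\{j,l,p\})$ contains both $X(a)$ and $X(a')$. Consider the space of pairs $(w,w')\in T_j\oplus T_l$ with equal restrictions to $U_i(X)$. By Lemma~\ref{lemmove}, its dimension is at least $m$ minus a small quantity. This remains true after we require $w\in T_j^a\cap T_j^{a'}$ and $w'\in T_l^a\cap T_l^{a'}$. The remaining pairs lie in the graphs of both $\tau_{jl}(a)$ and $\tau_{jl}(a')$, which proves the claim in this case. The general case follows by two such changes, one for each coordinate in $\{1,2,3,4\}\setminus\{j,l\}$.

3. Put $\alpha(c)=\tau_{12}(1,c,1,1)$ and $\beta(c)=\tau_{23}(1,1,c,1)$. Applying~\eqref{eqcocycle} to $(1,c,cc',1)$ and to $(1,cc',cc',1)$, and using Step~2, we get
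$$\beta(c')\alpha(c)\approx\beta(1)\alpha(cc').$$
The case $c=1$ gives $\beta(c')\approx\beta(1)\alpha(c')\alpha(1)^{-1}$. Hence $\rho(c)=\alpha(1)^{-1}\alpha(c)$ satisfies $\rho(c')\rho(c)\approx\rho(cc')$ for all $c,c'$. By~\eqref{eqD}, Lemma~\ref{lemrep} applies to $\rho$ for every value of $(g,i)$. Taking expectations in its conclusion, we obtain
\begin{equation}\label{eqalpha}
\avg_c\E\rk(\alpha(\zeta c)-\alpha(c))=O(k\eta).
\end{equation}

4. For $a=(1,c,1,1)$, Lemma~\ref{lemmove} gives
$$Q_1(a)T_1(1)\approx\varphi_a\psi_aT_1(1)\approx\varphi_a\psi_aT_2(1/c)\approx Q_2(a)T_2(1/c),$$
that is, $\alpha(c)T_1(1)\approx T_2(1/c)$. Together with~\eqref{eqalpha}, this shows that
$$\avg_c\E\dist(T_2(c),T_2(\zeta c))=O(k\eta).$$
By symmetry, the expectation here does not depend on $c$, and it is unchanged if the coordinates $5,2$ are replaced by $3,4$.
\end{proof}

\begin{lem}\label{lemgrowth}
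We have $R(r+1)-R(r)\leqslant R(r+5)/32$.
\end{lem}

\begin{proof}
Put $X=X(\mathbf1)$ and $h_i=\dim(\langle\{0\}\rangle_X+\langle\Gamma e_1\rangle_X)$. Use Lemma~\ref{lemmove}(2), and then Lemma~\ref{lemrotate} with $c=\omega$ and $\zeta=-1/\omega$. They show that $\langle\Gamma e_1\rangle_X$ is at expected distance $O(k\eta)$ from $\langle\Gamma(e_3-e_4)\rangle_X$. The latter space and $\langle\{0\}\rangle_X$ both lie in $\langle\Gamma_0(e_3-e_4)\rangle_X$. A cut of type (b) along $\{3,4\}$, with row set $X(\mathbf1,\{3,4\})$, gives $\langle\Gamma_0(e_3-e_4)\rangle_X\approx\langle\{0\}\rangle_X$. Therefore
$$\E h_i\leqslant\E f_i(X,Y_r)+O(k\eta)\leqslant R(r)+O(k\eta).$$

The set $Y_{r+1}$ is the union of $Y_r$ and $Y_r+\Gamma e_1$. Since $2D\leqslant\Lambda$, Observation~\ref{obscore} gives
$$V_i(Y_{r+1})\subset V_{i+1}(Y_r)+V_{i+1}(Y_r+\Gamma e_1).$$
So $f_i(X,Y_{r+1})\leqslant h_{i+1}$, and~\eqref{eqshift} yields $\E f_i(X,Y_{r+1})\leqslant\E h_i+\eta$. Finally, three cuts of type (a), tying the coordinates $2,3,4$ to $1$, give $R(r+1)\leqslant\E f_i(X,Y_{r+1})+O(\eta)$. Altogether,
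$$R(r+1)-R(r)=O(k\eta)=O\big(R(r+5)/\kappa\big).$$
The implied constant does not depend on $\kappa$, so the lemma holds once $\kappa$ is large enough.
\end{proof}

The lower bound now follows quickly.

\begin{thr}\label{thrlower}
For all $k$ exceeding an absolute constant, and for every field $\F$ of characteristic zero, $\K_\F(B_k)\geqslant2^{-15}\cyc_k(\F)$.
\end{thr}

\begin{proof}
Otherwise~\eqref{eqD} holds for some $M$, and the lemmas above apply. Put $d_r=R(r+1)-R(r)$ for $0\leqslant r<q$, and choose $r$ maximizing $d_r/2^r$. This maximum is at least $1$ by~\eqref{eqbase}, so $2^r\leqslant d_r\leqslant D<2^k$ and $r<k$. Since $R(0)=0$, we have
$$R(r+5)=\sum_{j<r+5}d_j\leqslant d_r\sum_{j<r+5}2^{j-r}<32d_r,$$
which contradicts Lemma~\ref{lemgrowth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\xi$ be a primitive fifth root of unity, and let $S_k$ be the sign pattern of the real part of $\xi A$. This real matrix has rank at most $2L$. It has the same zeros as $A$: if $w\in\Q(\Gamma)$ were nonzero and $\xi w$ purely imaginary, then $\xi^2=-\bar w/w$ would lie in $\Q(\Gamma)$, a field containing no primitive fifth root of unity. By Theorem~\ref{thrlower},
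\begin{equation}\label{eqfinal}
\mr_\R(S_k)\leqslant2L=O(k^5),\qquad\mr_\Q(S_k)\geqslant\K_\Q(B_k)\geqslant2^{k-16}.
\end{equation}
Given $n$, take the largest $k$ with $(N+1)^L\leqslant n$, and pad $S_k$ with zero rows and columns. Since $k=\Theta((\log n)^{1/6})$, this gives the first assertion.

If $\F$ is finitely generated, the algebraic closure $\F_0$ of $\Q$ in $\F$ is a number field. Irreducible polynomials over $\F_0$ remain irreducible over $\F$, so $\cyc_k(\F)\geqslant2^{k-1}/[\F_0:\Q]$. Theorem~\ref{thrlower} now gives the second assertion.
\end{proof}

\section{Consequences and limits of the result}

The standard way to make a matrix rational is restriction of scalars.

\begin{observ}\label{obsscalars}
If $\F\subset\R$ is a number field, then $\mr_\Q(S)\leqslant[\F:\Q]\mr_\F(S)$ for every sign pattern $S$.
\end{observ}

\begin{proof}
Write a realization of rank $d$ as $\sum_j\beta_jM_j$, where the $\beta_j$ form a basis of $\F$ over $\Q$ and the $M_j$ are rational. The columns of all the $M_j$ lie in the span of the rational components of $d$ basic columns, a space of dimension at most $d[\F:\Q]$. Replacing the $\beta_j$ with sufficiently close rational numbers preserves all signs and all zeros.
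\end{proof}

Our realization of $S_k$ has entries in the real subfield of $\Q(\Gamma,\xi)$, which has degree $2N/3$. Hence
$$2^{k-16}\leqslant\mr_\Q(S_k)\leqslant7^k$$
for large $k$, and restriction of scalars is optimal for these patterns up to a fixed power. Observation~\ref{obsscalars} also shows that every realization of $S_k$ by algebraic numbers, with rank at most $2^{k/2}$, has entries generating a field of degree at least $2^{k/2-16}$.

The \textit{minimum rank of a graph} over $\F$ is the least rank of a symmetric matrix over $\F$ whose nonzero off-diagonal entries correspond exactly to the edges. Its dependence on the field was studied in~\cite{Berman,KR}.

\begin{cor}
For large $n$, there is a bipartite graph on $2n$ vertices whose minimum rank is $O((\log n)^{5/6})$ over $\R$ and $\exp(\Omega((\log n)^{1/6}))$ over $\Q$.
\end{cor}

\begin{proof}
Take the graph with biadjacency matrix $B$ from Theorem~\ref{main}. A real realization $M$ of $S$ gives the symmetric matrix $\left(\begin{smallmatrix}O&M\\M^\top&O\end{smallmatrix}\right)$ of twice its rank. Any matrix described by the graph has a submatrix with the zeros of $B$.
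\end{proof}

A quantum communication protocol without prior entanglement computes a Boolean function \textit{nondeterministically} if it accepts with positive probability exactly on the inputs where the function equals one. De Wolf~\cite{Wolf} proved that $\lceil\log_2\K_\C(B)\rceil+1$ qubits suffice for the function with matrix $B$. Conversely, the matrix of acceptance probabilities of an $\ell$-qubit protocol has rank at most $4^\ell$; see~\cite{Wolf}. For polynomial-time nondeterministic quantum Turing machines, complex amplitudes are no more powerful than rational ones~\cite{YY}. Communication behaves differently.

\begin{cor}
There are total Boolean functions of two $b$-bit inputs that have nondeterministic quantum protocols with $O(\log b)$ qubits of communication, but require $\Omega(b^{1/6})$ qubits if all amplitudes belong to a fixed finitely generated subfield of $\C$. In particular, the lower bound holds for rational amplitudes and for every fixed finite set of gates, regardless of the amount of local computation.
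\end{cor}

\begin{proof}
Use the matrix $B$ from Theorem~\ref{main} with $n=2^b$. The upper bound follows from de Wolf's theorem. The allowed amplitudes and their conjugates generate a finitely generated field $\F$. The acceptance probabilities of an $\ell$-qubit protocol form a matrix over $\F$ with the zeros of $B$, so $4^\ell\geqslant\K_\F(B)$. This gives the lower bound once $b$ is large in terms of $\F$.
\end{proof}

We have not tried to optimize the exponent $1/6$. We do not know whether an $n$-by-$n$ sign pattern of polylogarithmic real minimum rank can have rational minimum rank as large as a positive power of $n$.

\end{document}
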